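\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{stepx}{Step}
\newenvironment{step}[1]{\renewcommand\thestepx{#1}\stepx}{\endstepx}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\I{\mathcal{I}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
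\newcommand\bbC{\mathbb{C}}
\newcommand\bV{\mathbf{V}}
\newcommand\bW{\mathbf{W}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\oA{\overline{A}}

\title[The second rational homology of the Torelli group]{A short proof that the second rational homology of the Torelli group is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Minahan and Putman that the second rational homology of the Torelli group is a finite-dimensional algebraic representation of $\Sp_{2g}(\Z)$. It works for $g \geq 5$. The only facts it assumes about Torelli groups are Johnson's theorems on their generators and first homology.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_{g,p}^b$ for a compact oriented surface of genus $g$ carrying $p$ marked points and $b$ boundary circles, and $\Mod_{g,p}^b$ for its mapping class group. The marked points and the boundary are fixed pointwise, and indices equal to $0$ are dropped. The Torelli group $\I_{g,p}^b$ consists of the mapping classes that act trivially on $H_{\Z} = \HH_1(\Sigma_g;\Z)$ once the boundary is capped off and the marked points are forgotten. The quotient $\Mod_{g,p}^b/\I_{g,p}^b$ is $\Sp_{2g}(\Z)$, which therefore acts on the homology of $\I_{g,p}^b$. Put $H = H_{\Z} \otimes \Q$. By work of Johnson (\cite{JohnsonAbel}; see \cite[Theorem 3.5]{HainTorelli} for general $p$ and $b$),
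\begin{equation}
\label{eqn:johnson}
\HH_1(\I_{g,p}^b;\Q) \cong H^{\oplus(p+b)} \oplus (\wedge^3 H)/H \qquad \text{for $g \geq 3$}.
\end{equation}
This representation is {\em algebraic}: it is the restriction of a finite-dimensional representation of the algebraic group $\Sp_{2g}$.

\subsection{Main theorem}

Our purpose is to give a simple proof of the corresponding fact in degree two.

\begin{maintheorem}
\label{theorem:main}
For all $g \geq 5$ and $p,b \geq 0$, the space $\HH_2(\I_{g,p}^b;\Q)$ is a finite-dimensional algebraic representation of $\Sp_{2g}(\Z)$.
\end{maintheorem}

This contains the main result of Minahan--Putman \cite[Theorem B]{MP}, which gives finite dimensionality for $g \geq 5$ and algebraicity for $g \geq 6$.

As in \cite{MP}, two earlier results turn it into a calculation when $p+b \leq 1$. Hain \cite{HainInfinitesimal} showed for $g \geq 6$ that the cup products of degree one classes span the representations listed below, where $\bV_{\lambda}$ is the irreducible algebraic representation attached to a partition $\lambda$. Kupers--Randal-Williams \cite{KRW} showed for $g \geq 12$ that this span is the largest algebraic subrepresentation of $\HH^2(\I_{g,p}^b;\Q)$. Hence:

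\begin{maincorollary}
\label{corollary:calc}
For $g \geq 12$ and $p+b \leq 1$, cup products of degree one classes span $\HH^2(\I_{g,p}^b;\Q)$, and
\begin{align*}
\HH^2(\I_g;\Q) &\cong \bV_{1^2} \oplus \bV_{1^4} \oplus \bV_{2^2,1^2} \oplus \bV_{1^6},\\
\HH^2(\I_g^1;\Q) &\cong \bV_{1^2}^{\oplus 2} \oplus \bV_{2,1^2} \oplus \bV_{1^4}^{\oplus 2} \oplus \bV_{2^2,1^2} \oplus \bV_{1^6},\\
\HH^2(\I_{g,1};\Q) &\cong \bV_0 \oplus \HH^2(\I_g^1;\Q).
\end{align*}
\end{maincorollary}

\begin{remark}
In \cite[Theorem A]{MP} this calculation is stated for $g \geq 6$. It is obtained there by the same deduction, using the range originally claimed in \cite{KRW}. An erratum has since changed that range to $g \geq 12$; see \cite[\S 1.3]{PutmanSurvey}. Theorem~\ref{theorem:main} yields the calculation in every genus $g \geq 6$ in which the statement of Kupers--Randal-Williams holds. We do not prove their statement for $6 \leq g \leq 11$, and we know of no proof.
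\end{remark}

\subsection{Previous work}

Minahan \cite{MinahanThesis} first proved that $\HH_2(\I_g;\Q)$ is finite-dimensional for $g \geq 51$. The proof in \cite{MP} compares successive genera and describes a cokernel by generators and relations. It depends on two companion papers \cite{MPAbelian,MPPresentations} and on Minahan's theorem \cite{MinahanComplex} that the complex of homologous curves is $(g-3)$-acyclic. Two further papers \cite{OneConnected,OnMinahan} are devoted to the connectivity of that complex.

The work closest to ours is that of Gaifullin \cite{Gaifullin}. He proved that $\HH_k(\I_g;\Z)$ is finitely generated and that $\HH_k(\I_g;\Q)$ is algebraic for all $k \leq g-2$, which goes well beyond what we do here; see also \cite{GaifullinThree} for genus three. His key idea is that transvections act unipotently on these groups, and he deduces this from the acyclicity theorem. For $k=2$, finite generation then follows from Tavgen's bounded generation theorem \cite{Tavgen} and the theorem of Kassabov--Putman \cite{KassabovPutman} that $\HH_2(\I_g;\Z)$ is a finitely generated $\Sp_{2g}(\Z)$-module.

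We take from Gaifullin the goal of proving unipotence, and the device of letting a transvection act on an equivariant homology spectral sequence. Our proof does not use the complex of homologous curves, bounded generation, superrigidity, the Kassabov--Putman theorem, or any result of \cite{MP,MPAbelian,MPPresentations}.

\subsection{Unipotence}

Call an operator $t$ on a vector space {\em unipotent} if some power of $t-1$ is zero. This property passes to subquotients, extensions and tensor products. For $x \in H_{\Z}$, let $t_x(v) = v + \langle x,v \rangle x$ be the transvection along $x$. The following is a rational form of criteria in \cite{Gaifullin}. We prove it directly, by taking logarithms.

\begin{maintheorem}[Algebraicity criterion]
\label{theorem:criterion}
Let $g \geq 3$ and let $\bV$ be a representation of $\Sp_{2g}(\Z)$ over $\Q$, of any dimension. Suppose that:
\begin{itemize}
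\item[(i)] $t_x$ is unipotent on $\bV$ for some primitive $x \in H_{\Z}$; and
\item[(ii)] $(\bV \otimes \bW)_{\Sp_{2g}(\Z)}$ is finite-dimensional for every algebraic representation $\bW$.
\end{itemize}
Then $\bV$ is finite-dimensional and algebraic.
\end{maintheorem}

\subsection{Proof outline}

We prove Theorem~\ref{theorem:criterion} in \S \ref{section:criterion}, and then Theorem~\ref{theorem:main} in three steps.

\subsubsection{Step 1 (reduction to unipotence)}
In \S \ref{section:step1}, standard spectral sequence arguments reduce us to showing that $t_x$ is unipotent on $\HH_2(\I_g;\Q)$.

\subsubsection{Step 2 (reduction to stabilizers)}
In \S \ref{section:step2} we let $\I_g$ act on a complex of curves {\em orthogonal} to $x$, rather than homologous to $x$. Such curves occur as level curves of circle-valued functions, so the complex is easily seen to be simply connected. It remains to study $\HH_1$ of the stabilizer of two curves and $\HH_2$ of the stabilizer of one.

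\subsubsection{Step 3 (unipotence for stabilizers)}
In \S \ref{section:sliding}--\S \ref{section:vertex} we cut along a curve and slide one of the resulting holes around the surface. A computation with characters shows that slides act unipotently. A relation in $\Sp_{2g}(\Z)$ then takes us from slides to transvections.

\subsection{Background and conventions}

Besides \eqref{eqn:johnson}, we quote the following results of Johnson, valid for $h \geq 3$.
\begin{itemize}
\item[(J1)] The group $\I_h^1$ is finitely generated \cite{JohnsonFinite}.
\item[(J2)] It is generated by the maps $T_a T_{a'}^{-1}$, where $a$ and $a'$ are nonseparating curves that bound a subsurface homeomorphic to $\Sigma_1^2$ \cite{JohnsonBP}.
\item[(J3)] Dehn twists about separating curves vanish in $\HH_1(\I_h^1;\Q)$ \cite{JohnsonAbel}.
\end{itemize}
We also use textbook material from \cite{Brown,FarbMargalit}, including the finite presentability of $\Mod_g$, and the fact that $\Sp_{2g}(\Z)$ has type $\mathrm{FP}_{\infty}$ \cite{BorelSerre}.

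Curves are simple and closed. We use one letter for an oriented curve and its homology class, and choose signs so that the Dehn twist $T_c$ acts as $t_c$. For orthogonal $x,y \in H_{\Z}$, define $e_{x,y} \in \Sp_{2g}(\Z)$ by
\[e_{x,y}(v) = v + \langle x,v \rangle y + \langle y,v \rangle x.\]
If $x_1,\ldots,x_k$ are pairwise orthogonal, then the $t_{x_i}$ and $e_{x_i,x_j}$ all commute, and
\begin{equation}
\label{eqn:expand}
t_{m_1x_1+\cdots+m_kx_k} = \prod_i t_{x_i}^{m_i^2} \prod_{i<j} e_{x_i,x_j}^{m_im_j}.
\end{equation}

\part{The algebraicity criterion}

\section{Logarithms of transvections}
\label{section:criterion}

Building a Lie algebra action from the logarithms of unipotent generators is an old idea; compare Steinberg's treatment \cite{Steinberg} of the finite-dimensional representations of $\SL_n(\Z)$. Here it will also give finite dimensionality.

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
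Transvections along primitive vectors are conjugate, and $t_{kx} = t_x^{k^2}$. So there is one $N$ with $(t_x-1)^N \bV = 0$ for all $x \in H_{\Z}$. Set $\ell(x) = \log t_x \in \End(\bV)$. The rule $\ell(kx) = k^2\ell(x)$ extends $\ell$ to $H$. We have $\ell(x)^N = 0$, and $\ell(fx) = f\ell(x)f^{-1}$ for $f \in \Sp_{2g}(\Z)$.

\begin{step}{1}
The map $\ell$ is quadratic.
\end{step}

It suffices to prove the parallelogram law, that is, the vanishing of the symmetric function
\[D(x,y) = \ell(x+y) + \ell(x-y) - 2\ell(x) - 2\ell(y).\]
If $\langle x,y \rangle = 0$, then $D(x,y) = 0$: clear denominators and take logarithms in the identity $t_{x+y}t_{x-y} = t_x^2t_y^2$, whose factors commute.

Now suppose that $x',y'$ are both orthogonal to $x,y$ and that $\langle x',y' \rangle = -\langle x,y \rangle$. Then $x+x'$ is orthogonal to $y+y'$, and $x-x'$ to $y-y'$. Therefore
\[0 = D(x+x',y+y') + D(x-x',y-y') = 2D(x,y) + 2D(x',y').\]
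The second equality uses the law for the orthogonal pairs $(x,x')$, $(y,y')$, $(x+y,x'+y')$ and $(x-y,x'-y')$. Exchanging $x'$ and $y'$, we see that $D(x,y) = -D(x',y')$ also when $\langle x',y' \rangle = \langle x,y \rangle$.

Since $g \geq 3$, any pair $(x,y)$ in $H$ with $\langle x,y \rangle \neq 0$ is one of three mutually orthogonal pairs with the same intersection number. Any two of the three values of $D$ sum to zero, so all three vanish.

\begin{step}{2}
The map $\ell$ defines an action of $\fsp_{2g}(\Q)$ on $\bV$.
\end{step}

Identify $\Sym^2 H$ with $\fsp_{2g}(\Q)$ by letting $x^2$ be the map $v \mapsto \langle x,v \rangle x$, so that $t_x = \exp(x^2)$. By Step 1 there is a linear map $\rho\colon \fsp_{2g}(\Q) \to \End(\bV)$ with $\rho(x^2) = \ell(x)$. It is $\Sp_{2g}(\Z)$-equivariant, so
\[\rho(t_x^k\, \xi\, t_x^{-k}) = \exp(k\ell(x))\,\rho(\xi)\exp(-k\ell(x)) \qquad (x \in H_{\Z},\ \xi \in \fsp_{2g}(\Q),\ k \in \Z).\]
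Both sides are polynomials in $k$, and their linear terms give $\rho([x^2,\xi]) = [\rho(x^2),\rho(\xi)]$. The squares $x^2$ span, so $\rho$ is a Lie algebra homomorphism.

\begin{step}{3}
The representation $\bV$ is finite-dimensional and algebraic.
\end{step}

Choose a basis $x_1^2,\ldots,x_m^2$ of $\fsp_{2g}(\Q)$. By the Poincar\'e--Birkhoff--Witt theorem, the image $E$ of the enveloping algebra in $\End(\bV)$ is spanned by the monomials $\ell(x_1)^{k_1}\cdots\ell(x_m)^{k_m}$. These vanish unless every $k_i < N$, so $E$ is finite-dimensional. As $\bV$ is a sum of quotients of $E$, Weyl's theorem shows that it is a direct sum of finite-dimensional irreducible $\fsp_{2g}(\Q)$-modules of finitely many isomorphism types.

Each summand integrates to a representation of $\Sp_{2g}$, in which $t_x$ acts as $\exp\ell(x)$. Transvections generate $\Sp_{2g}(\Z)$, so this recovers the given action. Finally, an irreducible $\bW$ has multiplicity at most $\dim(\bV \otimes \bW^{\ast})_{\Sp_{2g}(\Z)}$, which is finite by (ii).
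\end{proof}

\part{Homology of the Torelli group}

From now on $g \geq 5$, and $\Sigma = \Sigma_g$.

\section{Step 1: reduction to unipotence}
\label{section:step1}

The later sections will establish the following.

\begin{theorem}
\label{theorem:unipotent}
For primitive $x \in H_{\Z}$, the transvection $t_x$ is unipotent on $\HH_2(\I_g;\Q)$.
\end{theorem}

The deduction of Theorem~\ref{theorem:main} follows arguments found in both \cite{MP} and \cite{Gaifullin}.

\begin{proof}[Proof of Theorem~\ref{theorem:main} from Theorem~\ref{theorem:unipotent}]
Suppose first that $p=b=0$. We must check hypothesis (ii) of Theorem~\ref{theorem:criterion}. For algebraic $\bW$, there is a Hochschild--Serre spectral sequence
\[E^2_{ij} = \HH_i(\Sp_{2g}(\Z);\HH_j(\I_g;\Q) \otimes \bW) \Rightarrow \HH_{i+j}(\Mod_g;\bW).\]
The term $E^{\infty}_{02}$ is finite-dimensional because $\Mod_g$ is finitely presented. So are $E^2_{21}$ and $E^2_{30}$, by \eqref{eqn:johnson} and because $\Sp_{2g}(\Z)$ has type $\mathrm{FP}_{\infty}$. Hence $E^2_{02}$ is finite-dimensional, and this is (ii).

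We reach $\I_{g,p}^b$ from $\I_g$ by repeatedly adding a marked point or turning a marked point into a boundary circle. Each move gives an extension $1 \to B \to \I' \to \I'' \to 1$ of Torelli groups. Here $B$ is the fundamental group of a genus $g$ surface, possibly with punctures and boundary, or is a central $\Z$ \cite[Theorem 4.6 and Proposition 3.19]{FarbMargalit}. In both cases $\HH_j(B;\Q)$ has a finite filtration, invariant under the mapping class group, with quotients $\Q$ or $H$. Thus for $k \leq 2$ the space $\HH_k(\I';\Q)$ is an iterated extension of subquotients of $\HH_i(\I'';\Q)$ and $\HH_i(\I'';\Q) \otimes H$ with $i \leq 2$. By induction it is finite-dimensional and $t_x$ is unipotent on it, so Theorem~\ref{theorem:criterion} applies.
\end{proof}

Unipotence is unaffected by extending scalars. In what follows, homology has coefficients in $\bbC$ unless we say otherwise.

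\section{Step 2: reduction to stabilizers}
\label{section:step2}

\subsection{The complex of orthogonal curves}

Fix a primitive $x \in H_{\Z}$. Let $Y$ be the simplicial complex whose vertices are the isotopy classes of unoriented nonseparating curves $c \subset \Sigma$ with $\langle x,c \rangle = 0$, and whose simplices are the sets of vertices that can be made disjoint. Let $X \subset Y$ consist of the simplices whose complement in $\Sigma$ is connected.

The next proof uses level curves in the manner of Hatcher--Thurston \cite{HatcherThurston} and Ivanov \cite{Ivanov}, and then removes separating systems in the manner of Harer \cite{Harer}.

\begin{lemma}
\label{lemma:connected}
The complex $X$ is connected and simply connected.
\end{lemma}
\begin{proof}
We treat $Y$ first.

\begin{step}{1}
The complex $Y$ is connected and simply connected.
\end{step}

Let $\Omega$ be the convex set of closed $1$-forms Poincar\'e dual to $x$. Integrating $\omega \in \Omega$ from a basepoint gives a map $\Sigma \to \bbR/\Z$. Let $\Delta(\omega)$ be the set of isotopy classes of nonseparating components of its regular level sets. These curves are disjoint, and they are orthogonal to $x$ since $\omega$ vanishes along them. There is at least one, since a regular level set represents $\pm x \neq 0$. So $\Delta(\omega)$ is a simplex of $Y$. On the convex hull of finitely many forms, the condition $c \in \Delta(\omega)$ is open for each vertex $c$. A partition of unity therefore gives a continuous map $\psi$ from the hull to $Y$ with $\psi(\omega) \in \Delta(\omega)$.

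Any simplex of $Y$ admits a form in $\Omega$ that vanishes near its curves, because the periods along them are zero. If $\omega$ vanishes near $c$, then regular level sets miss $c$, so $\psi(\omega)$ lies in the closed star of $c$. Applying $\psi$ to a segment, we can thus join the stars of any two vertices. Hence $Y$ is connected.

Next let $(c_i)_{i \in \Z/m}$ be an edge loop, with the $c_i$ realized as hyperbolic geodesics. Choose $\omega_i \in \Omega$ vanishing near $c_i \cup c_{i+1}$, and define $\psi$ on the hull of the $\omega_i$. It maps the segment $[\omega_{i-1},\omega_i]$ into the star of $c_i$, and maps $\omega_i$ into a simplex containing $c_i$ and $c_{i+1}$. Stars are contractible, so our loop is homotopic to the image of the polygon with vertices $\omega_i$. This polygon contracts in the hull.

\begin{step}{2}
The $2$-skeleton of $Y$ retracts onto that of $X$.
\end{step}

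Call a vertex $s$ {\em spare} for a simplex $\sigma$ of $Y$ if it lies in a one-holed torus disjoint from $\sigma$. Adding $s$ to a face of $\sigma$ that belongs to $X$ gives a simplex of $X$. Every one-holed torus contains a vertex, since any homomorphism $\Z^2 \to \Z$ kills a primitive vector.

An edge $\{c,c'\}$ not in $X$ cuts $\Sigma$ into two pieces of positive genus. Send it to the path $c,s,c'$, where $s$ is spare for it. The homotopy class of this path in $X$ does not depend on $s$. Indeed, both pieces contain spare vertices, and if $s$ and $s'$ lie in different pieces then $\{c,s,s'\}$ and $\{c',s,s'\}$ are simplices of $X$.

The complement of a triangle of $Y$ has total genus at least $g-3>0$, so the triangle has a spare vertex $s$. The image of each of its edges $\{c,c'\}$ is homotopic in $X$ to $c,s,c'$. The image of its boundary is therefore null-homotopic, and the retraction extends over the triangle.
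\end{proof}

\subsection{Stabilizers}

Let $\sigma$ be a system of disjoint curves with connected complement. Their homology classes are independent, so the stabilizer $(\I_g)_{\sigma}$ fixes each of them with its orientation. A mapping class supported off $\sigma$ acts on the homology of $(\I_g)_{\sigma}$, and this action depends only on its image in $\Sp_{2g}(\Z)$.

Suppose that $\sigma \cup \{y\}$ is also such a system. For distinct $a,a' \in \sigma \cup \{y\}$, both $t_a$ and $e_{a,a'}$ come from mapping classes supported off $\sigma$. Indeed, by \eqref{eqn:expand} we can use twists about parallel copies of $a$ and $a'$ and about a band sum of the two. So the following statement, to be proved in \S \ref{section:edge} and \S \ref{section:vertex}, makes sense.

\begin{proposition}
\label{proposition:stabilizers}
Let $c$ and $d$ be nonseparating curves in disjoint one-holed tori $W_c$ and $W_d$, and let $y$ be a nonseparating curve disjoint from both tori.
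\begin{itemize}
\item[(a)] Each of $t_y$, $e_{c,y}$, $e_{d,y}$ and $e_{c,d}$ is unipotent on $\HH_1((\I_g)_{c,d})$.
\item[(b)] Both $t_y$ and $e_{c,y}$ are unipotent on the image $V_c$ of $\HH_2((\I_g)_c)$ in $\HH_2(\I_g)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:unipotent} from Proposition~\ref{proposition:stabilizers}]
Let $\sigma$ be a simplex of $X$ with at most three curves. Enclose these in disjoint one-holed tori. As $x$ is orthogonal to $\sigma$, it is an integral combination of the curves of $\sigma$ and one nonseparating curve $y$ outside the tori. By \eqref{eqn:expand}, $t_x$ is then a product of powers of the commuting elements $t_a$ and $e_{a,a'}$ with $a,a' \in \sigma \cup \{y\}$. In particular it comes from a mapping class supported off $\sigma$.

For $a \in \sigma$, the twist $T_a$ centralizes $(\I_g)_{\sigma}$. When $\sigma$ is a vertex or an edge, Proposition~\ref{proposition:stabilizers} handles the other factors, with exponents independent of the configuration by change of coordinates. If $r$ commuting operators satisfy $(t-1)^n=0$, then every product of their powers satisfies $(t-1)^{rn}=0$. So there is a single $N$ such that $(t_x-1)^N$ kills $V_c$ for every vertex $c$ of $X$ and kills $\HH_1((\I_g)_{\sigma})$ for every edge $\sigma$.

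Now consider the spectral sequence \cite[VII.7.7]{Brown}
\[E^1_{ij} = \bigoplus_{\sigma} \HH_j((\I_g)_{\sigma}) \Rightarrow \HH^{\I_g}_{i+j}(X),\]
where $\sigma$ runs over representatives of the $\I_g$-orbits of $i$-simplices. The preimage of $\langle t_x \rangle$ in $\Mod_g$ acts on $X$, so $t_x$ acts on the spectral sequence. For $i \leq 2$ it preserves each summand, acting there through a lift supported off $\sigma$. Thus $t_x-1$ kills $E^1_{20}$, and $(t_x-1)^N$ kills $E^1_{11}$.

By Lemma~\ref{lemma:connected}, the natural map $\HH_2^{\I_g}(X) \to \HH_2(\I_g)$ is onto. It takes $E^{\infty}_{02}$ to the sum of the $V_c$. Hence $(t_x-1)^{N+1}\HH_2(\I_g)$ lies in this sum, and $(t_x-1)^{2N+1}\HH_2(\I_g) = 0$.
\end{proof}

\section{Step 3.1: sliding a hole}
\label{section:sliding}

\subsection{Setup}

For a connected subsurface $F \subset \Sigma$, let $\I(F)$ be the kernel of the map $\Mod(F) \to \Sp_{2g}(\Z)$. Write $F|\sigma$ for $F$ cut open along a system of curves $\sigma$. If $\Sigma|\sigma$ is connected, then $\I(\Sigma|\sigma)$ maps onto $(\I_g)_{\sigma}$.

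Fix such an $F$, a one-holed torus $W$ in its interior with boundary $\delta$, and curves $c,c^{\vee} \subset W$ with $\langle c,c^{\vee} \rangle = 1$. Assume that $S = F \setminus \operatorname{int} W$ has genus at least $2$. We use the following notation.
\begin{itemize}
\item $G = \I(S)$ and $\pi = \pi_1(S)$, with basepoint on $\delta$. The loop around $\delta$ is $\zeta \in \pi$.
\item $L$ and $K$ are the image and kernel of $\pi \to H_{\Z}$. Thus $\zeta \in K$.
\item $R = \bbC[L]$, a Laurent polynomial ring, and $J$ is its augmentation ideal.
\item $A = \HH_1(K)$. Conjugation by $\pi$ makes it an $R$-module, and $G$ acts $R$-linearly.
\end{itemize}
The $R$-module $A$ is finitely generated, being the first homology of an $L$-cover of a finite graph. The maximal ideals of $R$ other than $J$ correspond to the nontrivial characters $\chi\colon L \to \bbC^{\times}$.

\subsection{The Birman exact sequence}

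The first lemma is a case of Putman's Birman exact sequence for Torelli groups \cite{PutmanCutPaste}, which \cite{MP} also applies to curve stabilizers.

\begin{lemma}
\label{lemma:birman}
We have $\I(F|c) = K \rtimes G$, and $\zeta$ maps to $T_{\delta}^{\pm 1} \in \I_g$. For $k \geq 1$ there is an exact sequence
\begin{equation}
\label{eqn:birman}
0 \longrightarrow \HH_{k-1}(G;A) \longrightarrow \HH_k(\I(F|c)) \longrightarrow \HH_k(G) \longrightarrow 0,
\end{equation}
which is $\Mod(S)$-equivariant and is split by the inclusion of $G$. For a suitable orientation of $c$, each $e_{c,z}$ with $z \in L$ has a lift to $\Mod(F|c)$ that acts on the left term as $z \in R$ and on the right term trivially.
\end{lemma}
\begin{proof}
The surface $F|c$ is the union of $S$ and a pair of pants bounded by $\delta$ and two copies $c^+,c^-$ of $c$. Capping $c^+$ with a marked disc turns the pants into a marked collar of $S$. The Birman exact sequence for this marked point splits, and gives
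\[\Mod(F|c)/\langle T_{c^+} \rangle = \pi \rtimes \Mod(S).\]
A simple loop $\gamma \in \pi$ lifts to $T_{a}T_{a'}^{-1}$, where $a$ and $a'$ run along the two sides of $\gamma$ and bound a pair of pants with $c^+$. With the appropriate orientation of $c$, we have $a = a'+c$ and $a' \equiv [\gamma]$ modulo $c$. By \eqref{eqn:expand}, this lift acts on $H_{\Z}$ as $e_{c,[\gamma]}$ times a power of $t_c$. Modulo powers of $t_c$, the map $z \mapsto e_{c,z}$ is a homomorphism, so any $(\gamma,f) \in \pi \rtimes \Mod(S)$ acts as $e_{c,[\gamma]}f_{\ast}$.

This element takes $c^{\vee}$ to $c^{\vee}+[\gamma]$, so it is a power of $t_c$ exactly when $[\gamma]=0$ and $f_{\ast}=1$. Since $T_{c^+}$ acts as $t_c$, which has infinite order, $\I(F|c)$ maps isomorphically to $K \rtimes G$. The loop $\zeta$ corresponds to $(T_{\delta}T_{c^-}^{-1}T_{c^+})^{\pm 1}$, whose image in $\I_g$ is $T_{\delta}^{\pm 1}$.

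As $K$ is free, the Hochschild--Serre spectral sequence of the split extension $K \rtimes G$ reduces to \eqref{eqn:birman}. Conjugation by $\gamma \in \pi$ is the identity on the quotient $G$ and is multiplication by $[\gamma]$ on $A$. This gives the last assertion.
\end{proof}

Reversing $c$ only inverts $e_{c,z}$, so its orientation will not matter.

\subsection{Commutators and disc pushing}

Let $[\alpha,\beta] = \alpha\beta\alpha^{-1}\beta^{-1}$. We use the same letter for a loop and its image in $R$, and also for an element of $K$ and its class in $A$. For $\alpha,\beta,\gamma \in \pi$ and $\eta \in K$, the following hold in $A$:
\begin{gather}
(\alpha-1)[\beta,\gamma] + (\beta-1)[\gamma,\alpha] + (\gamma-1)[\alpha,\beta] = 0, \label{eqn:jacobi}\\
[\alpha,\eta\beta\eta^{-1}] - [\alpha,\beta] = -(\alpha-1)(\beta-1)\eta. \label{eqn:twist}
\end{gather}
To see this, write $\tilde{\alpha}$ for the $1$-chain obtained by lifting $\alpha$ to the $L$-cover. Then $[\alpha,\beta]$ lifts to $(\alpha-1)\tilde{\beta} - (\beta-1)\tilde{\alpha}$, and $\eta\beta\eta^{-1}$ lifts to $\tilde{\beta} - (\beta-1)\tilde{\eta}$.

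Capping $\delta$ with a disc replaces $\pi$ by $\Pi = \pi/\langle\!\langle \zeta \rangle\!\rangle$ and $A$ by $\oA = A/R\zeta$. Let $P < \Mod(S)$ be the group that pushes this disc around \cite[\S 4.2]{FarbMargalit}. It is generated by $T_{\delta}$ and maps $T_aT_{a'}^{-1}$ with $a$, $a'$ and $\delta$ bounding a pair of pants, so it is a normal subgroup of $G$. It acts on $\Pi$ by inner automorphisms, through a surjection $P \to \Pi$ with kernel $\langle T_{\delta} \rangle$. Consequently
\begin{equation}
\label{eqn:scalars}
\text{$P$ acts on $\oA$ by scalars, through the surjection $P \to \Pi \to L$.}
\end{equation}

\begin{lemma}
\label{lemma:coinvariants}
Some power of $J$ kills the coinvariants $A_G$.
\end{lemma}
\begin{proof}
By \eqref{eqn:scalars}, $J$ kills $\oA_G$. It remains to show that a power of $J$ kills $\zeta \in A_G$. By the Nullstellensatz, it is enough to find for each character $\chi \neq 1$ an element of $R$ that kills $\zeta \in A_G$ and is nonzero at $\chi$.

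Nonseparating curves generate $\HH_1(S;\Z)$, so one of them, say $a$, has $\chi(a) \neq 1$. Choose a disjoint curve $a'$ such that $a \cup a'$ does not separate $S$. Replacing $a'$ by a band sum with $a$ if needed, we get $\chi(a') \neq 1$. An arc from the basepoint to another point of $\delta$ now cuts $S$ into a one-holed torus $S_1 \supset a$ and a surface $S_2 \supset a'$. This gives
\[\pi = \pi_1(S_1) \ast \pi_1(S_2), \qquad \zeta = \zeta_1 + \zeta_2 \ \text{ in $A$},\]
where $\zeta_i \in K$ is a boundary loop of $S_i$. Pick $\alpha_i \in \pi_1(S_i)$ with $\chi(\alpha_i) \neq 1$. The twist about a curve parallel to $\zeta_i$ lies in $G$, conjugates $\pi_1(S_i)$ by $\zeta_i^{\pm 1}$, and fixes the other factor. Applying it to $[\alpha_1,\alpha_2]$ and using \eqref{eqn:twist}, we find that $(\alpha_1-1)(\alpha_2-1)$ kills $\zeta_i \in A_G$ for $i=1,2$. So it kills $\zeta$.
\end{proof}

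\subsection{The action of Dehn twists}

Let $T \in \Mod(S)$ be a Dehn twist. It is unipotent on $\HH_1(\pi)$ and on $J/J^2 \cong L \otimes \bbC$. The five-term exact sequence contains
\begin{equation}
\label{eqn:fiveterm}
0 \longrightarrow \wedge^2(L \otimes \bbC) \longrightarrow A/JA \longrightarrow \HH_1(\pi) \longrightarrow L \otimes \bbC,
\end{equation}
so $T$ is unipotent on $A/JA$ as well.

\begin{lemma}
\label{lemma:artinrees}
Let $T$ act on a finitely generated $R$-module $C$, compatibly with its action on $R$. If $T$ is unipotent on $C/JC$, then it is unipotent on the submodule $C'$ of elements killed by a power of $J$.
\end{lemma}
\begin{proof}
By the Artin--Rees lemma, $C'$ embeds in $C/J^nC$ for large $n$. Each $J^iC/J^{i+1}C$ is a quotient of $(J/J^2)^{\otimes i} \otimes C/JC$, on which $T$ is unipotent.
\end{proof}

\section{Step 3.2: the stabilizer of two curves}
\label{section:edge}

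Part (a) of Proposition~\ref{proposition:stabilizers} could be deduced from Putman's calculation \cite{PutmanJohnson} of the first homology of stabilizers. The lemmas above give it directly.

\begin{proof}[Proof of Proposition~\ref{proposition:stabilizers}(a)]
For $k=1$, the left term of \eqref{eqn:birman} is $A_G$. Elements of $L$ are unipotent on it by Lemma~\ref{lemma:coinvariants}, and Dehn twists in $S$ are then unipotent on it by Lemma~\ref{lemma:artinrees}.

Take $F = \Sigma|d$ and $W = W_c$. The middle term of \eqref{eqn:birman} maps onto $\HH_1((\I_g)_{c,d})$, and $L$ contains $y$ and $d$. So $e_{c,y}$ and $e_{c,d}$ are unipotent, and by symmetry so is $e_{d,y}$.

For $t_y$, we still need $T_y$ to be unipotent on the right term, which is $\HH_1(\I(F'|d))$ with $F' = \Sigma \setminus \operatorname{int} W_c$. Apply \eqref{eqn:birman} again, now to $F'$ and $W_d$. The new right term is $\HH_1(\I_{g-2}^2)$. Since $g-2 \geq 3$, the twist $T_y$ is unipotent on this by \eqref{eqn:johnson}.
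\end{proof}

\section{Step 3.3: the stabilizer of one curve}
\label{section:vertex}

We now take $F = \Sigma$ and $W = W_c$, and put $h = g-1$. Then $G = \I_h^1$, $\Pi = \pi_1(\Sigma_h)$, $L = \HH_1(\Sigma_h;\Z)$ and $K = [\pi,\pi]$. By \eqref{eqn:fiveterm}, $A/JA = \wedge^2(L \otimes \bbC)$. The module $A$ lies in a free module of $1$-chains, and $\zeta$ is nonzero in $A/JA$, so $R\zeta \cong R$. As $G$ fixes $\zeta$, we get an exact sequence
\begin{equation}
\label{eqn:les}
\HH_1(G) \otimes R\zeta \longrightarrow \HH_1(G;A) \longrightarrow \HH_1(G;\oA) \stackrel{\partial}{\longrightarrow} R \longrightarrow A_G.
\end{equation}
Set $Q = \ker\partial$.

The space $\HH_1(G;A)$ is the subject of \cite{MPAbelian}. We need to know only two things about it: a power of $J$ kills $Q$, and the first term of \eqref{eqn:les} dies in $\HH_2(\I_g)$. We prove the first by working at one character at a time, as is usual for Alexander modules; compare \cite{DimcaPapadima}.

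\subsection{The fiber at a character}

\begin{lemma}
\label{lemma:schur}
Let $\chi \neq 1$ be a character of $L$ with maximal ideal $\fm \subset R$, and let $M = \oA/\fm\oA$. Every $G$-equivariant endomorphism $\Phi$ of $M$ is a scalar.
\end{lemma}
\begin{proof}
View $\Sigma_h$ as a $4h$-gon centered at the basepoint, with opposite sides glued. The segments joining midpoints of opposite sides are simple loops $z_1,\ldots,z_{2h}$ that generate $\Pi$, and any two of them cross once.

We may assume that $\chi(z_i) \neq 1$ for all $i$. Indeed, the image of $\chi$ maps onto $\Z/q$ for some prime $q$, and $\Sp_{2h}(\Z)$ is transitive on the nonzero homomorphisms $L \to \Z/q$. After moving the loops by a mapping class, each $z_i$ therefore maps to $1 \in \Z/q$.

We claim that each $\eta = [z_i,z_j]$ is zero in $M$ or is an eigenvector of $\Phi$. A neighborhood of $z_i \cup z_j$ is a one-holed torus, whose boundary splits $\Pi$ as an amalgam $\langle z_i,z_j \rangle \ast_{\langle\eta\rangle} \Pi'$. There are two cases.
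\begin{itemize}
\item Suppose that $\chi$ is trivial on $\Pi'$. Then \eqref{eqn:jacobi} with $\gamma = z_i$ shows that commutators of elements of $\Pi'$ vanish in $M$. As $\eta$ is a product of these, it vanishes too.
\item Suppose that $\chi(\beta) \neq 1$ for some $\beta \in \Pi'$. The twist about the boundary of the torus, or its inverse, is an element $\phi \in G$ that fixes $z_i$ and $z_j$ and conjugates $\Pi'$ by $\eta$. It is the identity modulo the normal closure of $\eta$, so $(\phi-1)M \subset \bbC\eta$. Equality holds, by \eqref{eqn:twist} with $\alpha = z_i$. Since $\Phi$ commutes with $\phi$, it preserves $\bbC\eta$.
\end{itemize}
This proves the claim. The vectors
\[v_{ij} = \frac{[z_i,z_j]}{(\chi(z_i)-1)(\chi(z_j)-1)}\]
span $M$, and \eqref{eqn:jacobi} gives $v_{ij} = v_{1j} - v_{1i}$. If two nonzero vectors $v_{1i}$ and $v_{1j}$ had different eigenvalues, their difference would contradict the claim. So $\Phi$ is a scalar.
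\end{proof}

\begin{lemma}
\label{lemma:q}
Some power of $J$ kills $Q$, and $T_y$ is unipotent on $Q$.
\end{lemma}
\begin{proof}
Let $\mathfrak{a}$ be the augmentation ideal of $\bbC[G]$ and put $C = \mathfrak{a} \otimes_G \oA$. Then $\HH_1(G;\oA)$ is the kernel of the natural map $C \to \oA$. By (J1), the $R$-modules $Q \subset \HH_1(G;\oA) \subset C$ are finitely generated. For the first assertion it thus suffices to show that $Q_{\fm} = 0$ whenever $\chi$, $\fm$ and $M$ are as in Lemma~\ref{lemma:schur}.

\begin{step}{1}
The dimension of $\HH_1(G;M)$ is at most $1$.
\end{step}

By \eqref{eqn:scalars}, $P$ acts on $M$ through $\Pi$ by the character $\chi$, so $M_P = 0$. The five-term sequences for $P \lhd G$ and $\langle T_{\delta} \rangle \lhd P$ then show that $\HH_1(G;M)$ is a quotient of the $G$-coinvariants of
\[\HH_1(P;M) = \HH_1(\Pi;M) = \HH_1(\Pi;\bbC_{\chi}) \otimes M.\]
Since $\HH_{\bullet}(L;\bbC_{\chi^{-1}}) = 0$, we have $\HH_1(\Pi;\bbC_{\chi^{-1}}) = (\oA \otimes \bbC_{\chi^{-1}})_L = M$. Poincar\'e duality on $\Sigma_h$ therefore identifies $\HH_1(\Pi;\bbC_{\chi})$ with $M^{\ast}$, compatibly with $G$. Finally, $(M^{\ast} \otimes M)_G$ is dual to $\End_G(M)$, which consists of scalars by Lemma~\ref{lemma:schur}.

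\begin{step}{2}
The localization $Q_{\fm}$ is zero.
\end{step}

Consider the $R_{\fm}[G]$-modules on which $P$ acts by scalars as in \eqref{eqn:scalars}. Since $JR_{\fm} = R_{\fm}$, the functor $\HH_0(G;-)$ vanishes on them, so $\HH_1(G;-)$ is right exact on them. It follows that
\[\HH_1(G;\oA)_{\fm} \otimes_R R/\fm = \HH_1(G;M).\]
By Step 1 and Nakayama's lemma, $\HH_1(G;\oA)_{\fm}$ is a cyclic $R_{\fm}$-module. By Lemma~\ref{lemma:coinvariants} and \eqref{eqn:les}, $\partial$ maps it onto $R_{\fm}$. A surjection from a cyclic module onto $R_{\fm}$ is injective, so $Q_{\fm} = 0$.

\begin{step}{3}
The twist $T_y$ is unipotent on $Q$.
\end{step}

The space $\oA/J\oA$ is a quotient of $\wedge^2(L \otimes \bbC)$, so $G$ acts trivially on it. Hence
\[C/JC = \HH_1(G) \otimes \oA/J\oA,\]
and $T_y$ is unipotent on this by \eqref{eqn:johnson}. As a power of $J$ kills $Q$, Lemma~\ref{lemma:artinrees} applies.
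\end{proof}

\subsection{Classes coming from the boundary}

Regard $\HH_1(G;A)$ as a subspace of $\HH_2(\I(\Sigma|c))$ by \eqref{eqn:birman}.

\begin{lemma}
\label{lemma:tori}
The map $\HH_1(G;A) \to \HH_2(\I_g)$ factors through $Q$.
\end{lemma}
\begin{proof}
We must show that $\HH_1(G) \otimes R\zeta$ maps to zero. By (J2), this space is spanned by the $L$-translates of the classes $[f] \otimes \zeta$, where $f = T_aT_{a'}^{-1}$ and $a \cup a'$ bounds a copy of $\Sigma_1^2$ in $S$. By Lemma~\ref{lemma:birman}, translating by $z \in L$ changes the image in $\HH_2(\I_g)$ by $e_{c,z}$. So it is enough to treat $[f] \otimes \zeta$.

By naturality for the subgroup $\langle\zeta\rangle \times G$ of $K \rtimes G$, this class maps, up to sign, to the class of the torus defined by the commuting pair $f,T_{\delta} \in \I_g$. The complement in $\Sigma$ of our $\Sigma_1^2$ is connected of genus $g-2 \geq 3$ and contains $W$. Choose in it a subsurface $Z \cong \Sigma_3^1$ containing $W$. The torus class is the image of the cross product $[f] \times [T_{\delta}]$ under $\langle f \rangle \times \I(Z) \to \I_g$. It vanishes because $[T_{\delta}] = 0$ in $\HH_1(\I(Z))$, by (J3).
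\end{proof}

\subsection{From slides to transvections}

\begin{proof}[Proof of Proposition~\ref{proposition:stabilizers}(b)]
Let $V'$ and $V''$ be the images in $\HH_2(\I_g)$ of $\HH_1(G;A)$ and $\HH_2(G)$. By \eqref{eqn:birman}, the image of $\HH_2(\I(\Sigma|c))$ is $V'+V''$. The kernel of $\I(\Sigma|c) \to (\I_g)_c$ is generated by $T_{c^+}T_{c^-}^{-1}$, which is central in $\Mod(\Sigma|c)$. By the five-term sequence, $\Mod(\Sigma|c)$ therefore acts trivially on $V_c/(V'+V'')$. So it suffices to consider $V'+V''$.

Write $e = e_{c,y}$. By Lemmas~\ref{lemma:q} and \ref{lemma:tori}, both $e$ and $t_y$ are unipotent on $V'$. By Lemma~\ref{lemma:birman}, $(e-1)V'' \subset V'$. Hence $e$ is unipotent on $V'+V''$.

It remains to show that $t_y$, which preserves $V''$, is unipotent on it. Choose $n$ with $(t_y-1)^nV' = 0$. For $v \in V''$, put $w = (t_y-1)^nv \in V''$. Since $e$ and $t_y$ commute,
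\[(e-1)w = (t_y-1)^n(e-1)v = 0.\]
Mapping classes supported in $W$ commute with those supported in $S$, so they fix $V''$ pointwise. Among them are $T_{c^{\vee}}$ and one whose action $r$ on $H_{\Z}$ takes $c$ to $c^{\vee}$. Thus $w$ is fixed by $e$, $t_{c^{\vee}}$ and $r$. Now $e(c^{\vee}) = c^{\vee}+y$, so \eqref{eqn:expand} gives
\[t_y = e_{c^{\vee},y}^{-1}\; t_{c^{\vee}}^{-1}\; t_{c^{\vee}+y} = (rer^{-1})^{-1}\; t_{c^{\vee}}^{-1}\; (e\,t_{c^{\vee}}\,e^{-1}).\]
Hence $t_y$ fixes $w$, and $(t_y-1)^{n+1}V'' = 0$.
\end{proof}

This completes the proof of Theorem~\ref{theorem:unipotent}, and so of Theorem~\ref{theorem:main}.

\begin{thebibliography}{99}

\bibitem{BorelSerre}
A. Borel and J.-P. Serre, Corners and arithmetic groups, Comment. Math. Helv. 48 (1973), 436--491.

\bibitem{Brown}
K. S. Brown, {\em Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem{DimcaPapadima}
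A. Dimca and S. Papadima, Arithmetic group symmetry and finiteness properties of Torelli groups, Ann. of Math. (2) 177 (2013), 395--423.

\bibitem{FarbMargalit}
B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{Gaifullin}
A. A. Gaifullin, Finite generation, algebraicity, and representation stability for homology of Torelli groups, arXiv:2606.13517.

\bibitem{GaifullinThree}
A. A. Gaifullin, Finite generation of the second homology group of the genus three Torelli group, arXiv:2611.20353.

\bibitem{HainTorelli}
R. Hain, Torelli groups and geometry of moduli spaces of curves, in {\em Current topics in complex algebraic geometry}, MSRI Publ. 28, Cambridge Univ. Press, 1995, 97--143.

\bibitem{HainInfinitesimal}
R. Hain, Infinitesimal presentations of the Torelli groups, J. Amer. Math. Soc. 10 (1997), 597--651.

\bibitem{Harer}
J. Harer, Stability of the homology of the mapping class groups of orientable surfaces, Ann. of Math. (2) 121 (1985), 215--249.

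\bibitem{HatcherThurston}
A. Hatcher and W. Thurston, A presentation for the mapping class group of a closed orientable surface, Topology 19 (1980), 221--237.

\bibitem{Ivanov}
N. V. Ivanov, Complexes of curves and the Teichm\"uller modular group, Russian Math. Surveys 42 (1987), no. 3, 55--107.

\bibitem{JohnsonBP}
D. Johnson, Homeomorphisms of a surface which act trivially on homology, Proc. Amer. Math. Soc. 75 (1979), 119--125.

\bibitem{JohnsonFinite}
D. Johnson, The structure of the Torelli group I, Ann. of Math. (2) 118 (1983), 423--442.

\bibitem{JohnsonAbel}
D. Johnson, The structure of the Torelli group III, Topology 24 (1985), 127--144.

\bibitem{KassabovPutman}
M. Kassabov and A. Putman, Equivariant group presentations and the second homology group of the Torelli group, Math. Ann. 376 (2020), 227--241.

\bibitem{KRW}
A. Kupers and O. Randal-Williams, On the cohomology of Torelli groups, Forum Math. Pi 8 (2020), e7, and its erratum.

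\bibitem{MinahanComplex}
D. Minahan, The acyclicity of the complex of homologous curves, arXiv:2305.12548.

\bibitem{MinahanThesis}
D. Minahan, The second rational homology of the Torelli group is finitely generated, arXiv:2307.07082.

\bibitem{MP}
D. Minahan and A. Putman, The second rational homology of the Torelli group, arXiv:2504.00211.

\bibitem{MPAbelian}
D. Minahan and A. Putman, Abelian covers of surfaces and the homology of the Torelli group, arXiv:2504.00215.

\bibitem{MPPresentations}
D. Minahan and A. Putman, Presentations of representations, preprint, 2025.

\bibitem{PutmanCutPaste}
A. Putman, Cutting and pasting in the Torelli group, Geom. Topol. 11 (2007), 829--865.

\bibitem{PutmanJohnson}
A. Putman, The Johnson homomorphism and its kernel, J. Reine Angew. Math. 735 (2018), 109--141.

\bibitem{PutmanSurvey}
A. Putman, Calculating the second rational cohomology group of the Torelli group, arXiv:2604.24733.

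\bibitem{Steinberg}
R. Steinberg, Some consequences of the elementary relations in $\SL_n$, in {\em Finite groups---coming of age}, Contemp. Math. 45, Amer. Math. Soc., 1985, 335--350.

\bibitem{Tavgen}
O. I. Tavgen, Bounded generation of Chevalley groups over rings of algebraic $S$-integers, Math. USSR-Izv. 36 (1991), 101--128.

\bibitem{OneConnected}
{\em The complex of homologous curves is 1-connected}, preprint, arXiv:2612.45493.

\bibitem{OnMinahan}
{\em On a theorem by Minahan}, preprint, arXiv:2612.43818.

\end{thebibliography}

\end{document}
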